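\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\trans}{{}^t\!}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\btau}{\boldsymbol{\tau}}

\numberwithin{equation}{section}

\title{A Short Proof of the Generalized Cauchy Determinant\\
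and Schur Pfaffian Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ishikawa, Okada, Tagawa and Zeng extended Cauchy's determinant and Schur's
Pfaffian to four identities whose entries are generalized Vandermonde
determinants depending on any number of auxiliary variables.
We give a short, self-contained proof of all four.
One column reduction absorbs the auxiliary variables into two functions,
which do not depend on the size of the matrix.
The two identities that remain follow from Lagrange interpolation and
multilinearity.
\end{abstract}

\bigbreak

\noindent{\bf Keywords} : Cauchy's determinant, Schur's Pfaffian,
generalized Vandermonde determinant, interpolation.

\section{Introduction}

Many calculations with symmetric functions and group characters end in one
of two classical evaluations, due to Cauchy \cite{C} and Schur \cite{S}:
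\[
\det\left(\frac{1}{x_i+y_j}\right)_{1\le i,j\le n}
=\frac{\prod_{i<j}(x_j-x_i)(y_j-y_i)}{\prod_{i,j}(x_i+y_j)},
\qquad
\Pf\left(\frac{x_j-x_i}{x_j+x_i}\right)_{1\le i,j\le 2n}
=\prod_{i<j}\frac{x_j-x_i}{x_j+x_i}.
\]
Ishikawa, Okada, Tagawa and Zeng \cite{IOTZ} extended both of them by
placing generalized Vandermonde determinants in the numerators.
For vectors $\bx$ and $\ba$ of length $m$, the square matrices
$V^{p,q}(\bx;\ba)$, where $p+q=m$, and $W^m(\bx;\ba)$ have the $i$th rows
\[
(1,x_i,\dots,x_i^{p-1},\,a_i,a_ix_i,\dots,a_ix_i^{q-1})
\quad\text{and}\quad
(1+a_ix_i^{m-1},\,x_i+a_ix_i^{m-2},\,\dots,\,x_i^{m-1}+a_i),
\]
respectively. An empty determinant is $1$.
Our aim is to give a simple proof of their main theorem.

\begin{theorem}[{\cite[Theorem~1.1]{IOTZ}}] \label{thm:main}
Let $n\ge1$ and $p,q,r,s\ge0$ be integers.
The following identities hold for vectors of independent variables.

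\smallskip\noindent
(a) If $\bx,\by,\ba,\bb$ have length $n$ and $\bz,\bc$ have length $p+q$,
then
\begin{multline} \label{main1}
\det\left(
 \frac{\det V^{p+1,q+1}(x_i,y_j,\bz;a_i,b_j,\bc)}{y_j-x_i}
\right)_{1\le i,j\le n}
\\
=\frac{(-1)^{\binom n2}\det V^{p,q}(\bz;\bc)^{n-1}
       \det V^{n+p,n+q}(\bx,\by,\bz;\ba,\bb,\bc)}
      {\prod_{i,j=1}^n(y_j-x_i)}.
\end{multline}
(b) If $\bx,\ba,\bb$ have length $2n$, $\bz,\bc$ have length $p+q$, and
$\bw,\bd$ have length $r+s$, then
\begin{multline} \label{main2}
\Pf\left(
 \frac{\det V^{p+1,q+1}(x_i,x_j,\bz;a_i,a_j,\bc)
       \det V^{r+1,s+1}(x_i,x_j,\bw;b_i,b_j,\bd)}{x_j-x_i}
\right)_{1\le i,j\le 2n}
\\
=\frac{\det V^{p,q}(\bz;\bc)^{n-1}\det V^{r,s}(\bw;\bd)^{n-1}}
      {\prod_{1\le i<j\le 2n}(x_j-x_i)}
\\
\times\det V^{n+p,n+q}(\bx,\bz;\ba,\bc)\det V^{n+r,n+s}(\bx,\bw;\bb,\bd).
\end{multline}
(c) If $\bx,\by,\ba,\bb$ have length $n$ and $\bz,\bc$ have length $p$, then
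\begin{multline} \label{main3}
\det\left(
 \frac{\det W^{p+2}(x_i,y_j,\bz;a_i,b_j,\bc)}{(y_j-x_i)(1-x_iy_j)}
\right)_{1\le i,j\le n}
\\
=\frac{\det W^p(\bz;\bc)^{n-1}\det W^{2n+p}(\bx,\by,\bz;\ba,\bb,\bc)}
      {\prod_{i,j=1}^n(y_j-x_i)(1-x_iy_j)}.
\end{multline}
(d) If $\bx,\ba,\bb$ have length $2n$, $\bz,\bc$ have length $p$, and
$\bw,\bd$ have length $q$, then
\begin{multline} \label{main4}
\Pf\left(
 \frac{\det W^{p+2}(x_i,x_j,\bz;a_i,a_j,\bc)
       \det W^{q+2}(x_i,x_j,\bw;b_i,b_j,\bd)}{(x_j-x_i)(1-x_ix_j)}
\right)_{1\le i,j\le 2n}
\\
=\frac{\det W^p(\bz;\bc)^{n-1}\det W^q(\bw;\bd)^{n-1}}
      {\prod_{1\le i<j\le 2n}(x_j-x_i)(1-x_ix_j)}
\\
\times\det W^{2n+p}(\bx,\bz;\ba,\bc)\det W^{2n+q}(\bx,\bw;\bb,\bd).
\end{multline}
\end{theorem}

We call $\bz,\bc,\bw,\bd$ the \emph{auxiliary variables}.
Okada \cite{O} proved the cases in which they are absent, and he later
conjectured the general statement.
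The proof in \cite{IOTZ} settles \eqref{main2} for $n=2$ by induction on
$p+q+r+s$, and reaches all $n$ by a second induction based on the
Desnanot--Jacobi formula for Pfaffians.
It then passes to a homogeneous identity, from which the other three parts
are extracted; for $W^m$ this takes different substitutions for even and
odd $m$.
Ishikawa \cite[Theorem~3.1]{I} proved the homogeneous identity without
auxiliary variables by induction and a comparison of residues.
Lascoux \cite{L}, working with representations of symmetric groups,
factored every Pfaffian with entries $a[i,j]\,b[i,j]/z[i,j]$, where each of
the three families satisfies the Pl\"ucker relations.
This class contains the left-hand sides of \eqref{main2} and \eqref{main4},
and his factors are written as antisymmetrized products.
Rosengren \cite{R} related Okada's cases to Christoffel--Darboux kernels.

Our proof rests on one observation, Lemma~\ref{lem:elim}.
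Up to explicit factors, each of $\det V^{n+p,n+q}$ and $\det W^{2n+p}$ is
a determinant of order $2n$ built from two functions $f$ and $g$, and
\emph{the same two functions serve for every $n$}.
Taking $n=1$ rewrites the left-hand sides in Theorem~\ref{thm:main}, and
taking general $n$ rewrites the right-hand sides.
All four parts then become cases of two identities without auxiliary
variables, each of which has a proof of a few lines.
We need no induction on $n$ or on the number of auxiliary variables,
no Desnanot--Jacobi or Pl\"ucker relation, and no distinction of parity.
The only evaluation we assume is Vandermonde's.

Several ingredients come from earlier work.
The two identities just mentioned (Proposition~\ref{prop:base}) are
Okada's, in a homogeneous form as in \cite{I,IOTZ}.
Reducing the Pfaffian to a determinant by specializing variables to $0$ and
$1$ is the device used in \cite{L}; see also \cite{IW}.
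The case $n=1$ of Lemma~\ref{lem:elim} is an instance of Sylvester's
determinant identity, which is applied for a similar purpose in \cite{L}.
A column reduction removing one auxiliary point from $V^{p,q}$, and the
variable $x+x^{-1}$, both occur in \cite{IOTZ}.
Pairs like $(f,g)$ are familiar in rational interpolation, where they
generate all solutions of an interpolation problem \cite{ABKW}.
What we add is the elimination for all $n$ and both families at once, and
the resulting proof of the theorem.

Section~2 treats the two identities without auxiliary variables.
Section~3 carries out the elimination and proves Theorem~\ref{thm:main}.

We close the introduction with the facts about Pfaffians that we use.
For a skew-symmetric matrix $A=(A_{ij})$ of order $2n$,
\[
\Pf A=\frac{1}{2^nn!}\sum_{\sigma\in S_{2n}}\sgn(\sigma)
 \prod_{k=1}^nA_{\sigma(2k-1),\sigma(2k)};
\]
diagonal entries are always read as $0$.
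Every index occurs exactly once in each term, so
$\Pf(\lambda\alpha_i\alpha_jA_{ij})=\lambda^n\alpha_1\cdots\alpha_{2n}\Pf A$.
A permutation of the indices multiplies $\Pf A$ by its sign.
For an $m\times(2n-m)$ matrix $B$, the definition also gives
\begin{equation} \label{pf-det}
\Pf\begin{pmatrix}O&B\\-\trans B&O\end{pmatrix}
=\begin{cases}(-1)^{\binom n2}\det B&\text{if $m=n$,}\\
0&\text{otherwise.}\end{cases}
\end{equation}

\section{Proof of the identities without auxiliary variables}

In this section we evaluate one determinant and one Pfaffian.
For vectors $\bt,\bff,\bg$ of length $2n$, let $D_n(\bt;\bff,\bg)$ be the
determinant of order $2n$ whose $i$th row is
\[
(f_i,\,t_if_i,\,\dots,\,t_i^{n-1}f_i,\;g_i,\,t_ig_i,\,\dots,\,t_i^{n-1}g_i).
\]
Thus $D_1(\bt;\bff,\bg)=f_1g_2-g_1f_2$.

\begin{prop} \label{prop:base}
Let $\bt,\bff,\bg,\bu,\bv$ be vectors of length $2n$ over a field, and
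suppose that the $t_i$ are distinct. Then
\begin{align}
\det\left(\frac{f_ig_j-g_if_j}{t_j-t_i}\right)_{1\le i\le n<j\le 2n}
&=\frac{(-1)^{\binom n2}D_n(\bt;\bff,\bg)}{\prod_{i\le n<j}(t_j-t_i)},
\label{base1}\\
\Pf\left(\frac{(f_ig_j-g_if_j)(u_iv_j-v_iu_j)}{t_j-t_i}\right)_{1\le i,j\le 2n}
&=\frac{D_n(\bt;\bff,\bg)\,D_n(\bt;\bu,\bv)}{\prod_{i<j}(t_j-t_i)}.
\label{base2}
\end{align}
\end{prop}

\begin{proof}[Proof of \eqref{base1}]
We may treat all entries as independent variables.
Let $T$ and $T'$ be the Vandermonde matrices with rows
$(1,t_i,\dots,t_i^{n-1})$ for $i\le n$ and for $i>n$, respectively.
Lagrange interpolation at the nodes $t_{n+1},\dots,t_{2n}$ gives $T=CT'$,
where
\[
C_{ij}=\prod_{l>n,\;l\ne j}\frac{t_l-t_i}{t_l-t_j}\qquad(i\le n<j).
\]
Let $F,G$ be the diagonal matrices with entries $f_i,g_i$ for $i\le n$, and
let $F',G'$ be those for $i>n$. Then
\[
D_n(\bt;\bff,\bg)
=\det\begin{pmatrix}FT&GT\\F'T'&G'T'\end{pmatrix}
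=(\det T')^2\det\begin{pmatrix}FC&GC\\F'&G'\end{pmatrix}
=(\det T')^2\det(FCG'-GCF').
\]
For the last step, subtract from the first block column the second one
multiplied on the right by the diagonal matrix $F'(G')^{-1}$.
The $(i,j)$ entry of $FCG'-GCF'$ is
\[
\frac{f_ig_j-g_if_j}{t_j-t_i}\cdot
\frac{\prod_{l>n}(t_l-t_i)}{\prod_{l>n,\;l\ne j}(t_l-t_j)}.
\]
Take the product in the numerator out of row $i$, and the product in the
denominator out of column $j$.
The latter products multiply to $(-1)^{\binom n2}(\det T')^2$, and
\eqref{base1} follows.
\end{proof}

\begin{proof}[Proof of \eqref{base2}]
Both sides are linear in each pair $(u_i,v_i)$, so we may assume that every
pair is $(1,0)$ or $(0,1)$.
A permutation of the indices multiplies both sides by its sign, so we may
also assume that the pair is $(1,0)$ for $i\le m$ and $(0,1)$ for $i>m$.
The matrix on the left then has the form \eqref{pf-det}, with
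$B_{ij}=(f_ig_j-g_if_j)/(t_j-t_i)$ for $i\le m<j$.

If $m\ne n$, the left-hand side is $0$.
So is $D_n(\bt;\bu,\bv)$, because $n$ of its columns are supported on fewer
than $n$ rows.
If $m=n$, then \eqref{pf-det} and \eqref{base1} show that the left-hand
side is $D_n(\bt;\bff,\bg)/\prod_{i\le n<j}(t_j-t_i)$.
The right-hand side has the same value, since
\[
D_n(\bt;\bu,\bv)=\det T\,\det T'
=\prod_{i<j\le n}(t_j-t_i)\prod_{n<i<j}(t_j-t_i).
\qedhere
\]
\end{proof}

\section{Proof of the identities (\ref{main1})--(\ref{main4})
in Theorem~\ref{thm:main}}

In this section we remove the auxiliary variables and then apply
Proposition~\ref{prop:base}.
Fix $\bz$ and $\bc$, and put $K=\mathbb{Q}(\bz,\bc)$.
For $h\in K[x,x^{-1},a]$ and vectors of variables $\bx,\ba$ of length $2n$,
we write $h_i=h(x_i,a_i)$ and $\boldsymbol{h}=(h_1,\dots,h_{2n})$.

\begin{lemma} \label{lem:elim}
In each of the following two cases there are $f,g\in K[x,x^{-1},a]$,
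independent of $n$, such that the stated identity holds for all $n\ge1$ and
all vectors of variables $\bx,\ba$ of length $2n$.

\smallskip\noindent
(1) If $\bz,\bc$ have length $p+q$ and $\delta=\det V^{p,q}(\bz;\bc)$, then
\begin{equation} \label{elim-v}
\det V^{n+p,n+q}(\bx,\bz;\ba,\bc)=\delta\,D_n(\bx;\bff,\bg).
\end{equation}
(2) If $\bz,\bc$ have length $p$ and $\delta=\det W^p(\bz;\bc)$, then, with
$t_i=-x_i-x_i^{-1}$,
\begin{equation} \label{elim-w}
\det W^{2n+p}(\bx,\bz;\ba,\bc)
=(-1)^{\binom n2}(x_1\cdots x_{2n})^n\,\delta\,D_n(\bt;\bff,\bg).
\end{equation}
\end{lemma}

\begin{proof}
We regard the columns as functions of $(x,a)$.
In case (1), put $\tau=x$, $\phi_k=x^{p+k}$, $\psi_k=ax^{q+k}$ and
\[
L_n=(1,\dots,x^{p-1},\;\phi_0,\dots,\phi_{n-1},\;
     a,\dots,ax^{q-1},\;\psi_0,\dots,\psi_{n-1}).
\]
In case (2), let $e_j=x^j+ax^{p-1-j}$ for $j\in\mathbb{Z}$, and put
$\tau=x+x^{-1}$, $\phi_k=e_{-1-k}$, $\psi_k=e_{p+k}$ and
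\[
L_n=(e_{-n},\dots,e_{p+n-1})
   =(\phi_{n-1},\dots,\phi_0,\;e_0,\dots,e_{p-1},\;\psi_0,\dots,\psi_{n-1}).
\]
A row of $V^{n+p,n+q}$ is a value of $L_n$, and a row of $W^{2n+p}$ is a
value of $x^nL_n$.
Let $M_n$ be the matrix whose rows are the values of $L_n$ at the $2n$
points $(x_i,a_i)$, followed by its values at the points $(z_l,c_l)$.
Let $E_k$ be the $K$-span of $L_k$. Then
\begin{equation} \label{shift}
\tau E_k\subset E_{k+1},\qquad
\tau\phi_k\in\phi_{k+1}+E_{k+1},\qquad
\tau\psi_k\in\psi_{k+1}+E_{k+1}\qquad(k\ge0).
\end{equation}
This is clear in case (1), and in case (2) it follows from
$\tau e_j=e_{j-1}+e_{j+1}$.

We have $\det M_0=\delta\ne0$, since $\delta$ becomes a Vandermonde
determinant at $c_l=z_l^p$ in case (1) and at $c_l=0$ in case (2).
Hence an element of $E_0$ can take any prescribed values in $K$ at the
points $(z_l,c_l)$, and we can choose
\[
f\in\phi_0+E_0,\qquad g\in\psi_0+E_0
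\]
vanishing at all these points.
By \eqref{shift}, $\tau^kf\in\phi_k+E_k$ and $\tau^kg\in\psi_k+E_k$ for
all $k\ge0$.
So, for $k=n-1,\dots,0$ in turn, we may replace the columns $\phi_k,\psi_k$
of $M_n$ by $\tau^kf,\tau^kg$ without changing the determinant.
The new columns vanish in the rows of the points $(z_l,c_l)$.
Arranging the columns in the order
$(f,\dots,\tau^{n-1}f,\;g,\dots,\tau^{n-1}g,\;L_0)$ therefore gives a block
triangular matrix, and
\[
\det M_n=\varepsilon\,\delta\,D_n(\btau;\bff,\bg),\qquad
\varepsilon=\begin{cases}(-1)^{nq}&\text{in case (1),}\\
(-1)^{np+\binom n2}&\text{in case (2).}\end{cases}
\]
To find $\varepsilon$, move the $n$ columns $\tau^kf$ past the $q$ (resp.\
$p$) columns that separate them from the columns $\tau^kg$, and in case (2)
reverse their order. Moving all $2n$ columns to the front is then an even
permutation.

In case (1), replacing $f$ by $(-1)^qf$ gives \eqref{elim-v}.
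In case (2), the left-hand side of \eqref{elim-w} is
$(x_1\cdots x_{2n}\,z_1\cdots z_p)^n\det M_n$.
Replace $f$ by $(-1)^pz_1\cdots z_p\,f$, and note that
$D_n(\btau;\bff,\bg)=D_n(-\btau;\bff,\bg)$, as the sign $(-1)^k$ occurs in
two columns for each $k$. This gives \eqref{elim-w}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In (a) and (c), put $x_{n+j}=y_j$ and $a_{n+j}=b_j$.
Let $\delta,f,g$ be given by Lemma~\ref{lem:elim} for $\bz,\bc$.
In (b) and (d), let $\delta',u,v$ be given by the lemma for $\bw,\bd$ and
the corresponding parameters, and put $u_i=u(x_i,b_i)$, $v_i=v(x_i,b_i)$.

For (a) and (b), take $\bt=(x_1,\dots,x_{2n})$.
The case $n=1$ of \eqref{elim-v} reads
\[
\det V^{p+1,q+1}(x_i,x_j,\bz;a_i,a_j,\bc)=\delta\,(f_ig_j-g_if_j).
\]
Hence the left-hand sides of \eqref{main1} and \eqref{main2} are those of
\eqref{base1} and \eqref{base2}, multiplied by $\delta^n$ and
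$(\delta\delta')^n$, respectively.
By \eqref{elim-v} for general $n$, the same is true of the right-hand
sides.

For (c) and (d), take $t_i=-x_i-x_i^{-1}$ and put $X=x_1\cdots x_{2n}$.
We have
\begin{equation} \label{denom}
(x_j-x_i)(1-x_ix_j)=x_ix_j\,(t_j-t_i),
\end{equation}
and the case $n=1$ of \eqref{elim-w} reads
\[
\det W^{p+2}(x_i,x_j,\bz;a_i,a_j,\bc)=\delta\,x_ix_j\,(f_ig_j-g_if_j).
\]
Hence the left-hand sides of \eqref{main3} and \eqref{main4} are those of
\eqref{base1} and \eqref{base2}, multiplied by $\delta^n$ and
$(\delta\delta')^nX$, respectively.
By \eqref{elim-w} and \eqref{denom}, the right-hand sides of \eqref{main3}
and \eqref{main4} are
\[
\frac{(-1)^{\binom n2}\,\delta^nX^n\,D_n(\bt;\bff,\bg)}
     {X^n\prod_{i\le n<j}(t_j-t_i)}
\qquad\text{and}\qquad
\frac{(\delta\delta')^nX^{2n}\,D_n(\bt;\bff,\bg)\,D_n(\bt;\bu,\bv)}
     {X^{2n-1}\prod_{i<j}(t_j-t_i)}.
\]
These are the same multiples of the right-hand sides of \eqref{base1} and
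\eqref{base2}, which proves the theorem.
\end{proof}

\begin{remark}
The proof divides by $\delta$, $\delta'$ and by some of the variables, but
this imposes no restriction.
Once the denominators displayed in Theorem~\ref{thm:main} are cleared, each
part is an identity of polynomials with integer coefficients, so it holds
under every specialization in a commutative ring.
\end{remark}

\begin{thebibliography}{9}

\bibitem{ABKW}
A.~C.~Antoulas, J.~A.~Ball, J.~Kang and J.~C.~Willems,
On the solution of the minimal rational interpolation problem,
Linear Algebra Appl. {\bf 137/138} (1990), 511--573.

\bibitem{C}
A.~L.~Cauchy,
M\'emoire sur les fonctions altern\'ees et sur les sommes altern\'ees,
Exercices Anal. et Phys. Math. {\bf 2} (1841), 151--159.

\bibitem{I}
M.~Ishikawa,
Minor summation formula and a proof of Stanley's open problem,
arXiv:math/0408204.

\bibitem{IOTZ}
M.~Ishikawa, S.~Okada, H.~Tagawa and J.~Zeng,
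Generalizations of Cauchy's determinant and Schur's Pfaffian,
Adv. in Appl. Math. {\bf 36} (2006), 251--287; arXiv:math/0411280.

\bibitem{IW}
M.~Ishikawa and M.~Wakayama,
Applications of minor summation formula III, Pl\"ucker relations, lattice
paths and Pfaffian identities, arXiv:math/0312358.

\bibitem{L}
A.~Lascoux,
Pfaffians and representations of the symmetric group,
arXiv:math/0610510.

\bibitem{O}
S.~Okada,
Applications of minor summation formulas to rectangular-shaped
representations of classical groups,
J. Algebra {\bf 205} (1998), 337--367.

\bibitem{R}
H.~Rosengren,
Multivariable Christoffel--Darboux kernels and characteristic polynomials of
random Hermitian matrices,
SIGMA {\bf 2} (2006), Paper 085; arXiv:math/0606391.

\bibitem{S}
I.~Schur,
\"Uber die Darstellung der symmetrischen und der alternierenden Gruppe durch
gebrochene lineare Substitutionen,
J. Reine Angew. Math. {\bf 139} (1911), 155--250.

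\end{thebibliography}

\end{document}
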